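\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{How to pick your football team without knowing the scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two captains split $n$ ranked footballers into teams of sizes $k\le n-k$: one names a footballer, the other decides which team he joins, and then they exchange roles. Narayanan recently determined which captain is the stronger. We determine what they get. Up to $O(\sqrt n)$ swaps, the smaller team consists of every second one of the middle $2k$ footballers: each captain has a strategy, depending only on the ranking, that secures this division or a better one. This solves every game with an increasing winning family up to the same error, and the order $\sqrt n$ is best possible. For arbitrary winning families, we show that the choice of who starts is worth at most one swap, and that either captain can force a quasirandom outcome when the teams have equal size. These are robust outcome principles of the kind that Narayanan asked for.
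\end{abstract}

\maketitle

\section{Introduction}
In an \emph{alternating picker--chooser game}, Alice and Bob share out a board of $n$ elements. Each of them has a \emph{quota}, and the two quotas add up to $n$. A turn consists of one player, the picker, offering an unassigned element, and the other, the chooser, deciding who gets it. Alice picks on the odd turns and Bob on the even ones. Once one quota is filled, whatever is left goes to the other player. The set that a player ends up with is their \emph{team}. In the game of \emph{football}, the elements carry real scores, and a player's \emph{value} is the largest total score that they can guarantee for their team.

Narayanan~\cite{Nar} proved a conjecture of Eccles: when the quotas are equal, Bob can always secure half of the total score. The proof compares the two players without evaluating either of them. Indeed, Narayanan observes that optimal play appears to have no simple description, and that there is no evident numerical benchmark when the quotas are unequal, as they are after a single turn. We show that, to first order, there is both a benchmark and a strategy that attains it.

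Number the elements $1,\dots,n$ from worst to best. For $k\le n/2$, put $c=\lfloor n/2\rfloor-k$ and define the \emph{standard team}
\[
	M_{n,k}=\{c+2,\,c+4,\,\dots,\,c+2k\},
\]
which consists of every second one of the middle $2k$ elements. For $k>n/2$, let $M_{n,k}$ be the complement of $M_{n,n-k}$.

\begin{theorem}\label{thm:football}
	In football with scores $0\le x_1\le\dots\le x_n\le 1$, the value of a player with quota $k$ differs from $\sum_{t\in M_{n,k}}x_t$ by at most $10\sqrt n$. On the other hand, for all large $n$, there is a game with at most $n$ scores in $[0,1]$ in which this difference is $\Omega(\sqrt n)$.
\end{theorem}

Thus, for $\sqrt n\ll k\le n/2$, the average score in the smaller team is asymptotically a trimmed mean, which moves from the median of the board to its mean as $k$ grows.

One can guess the standard team as follows. If the player with the smaller quota keeps offering the best element, the other keeps offering the worst, and the larger team absorbs all of these, then the game reduces to an even contest for the middle $2k$ elements. There are two difficulties in making a proof of this. First, neither player has to cooperate, and in fact our strategy makes its offers from the middle of the board. Second, the benchmark depends nonlinearly on the quotas. A player can profit from moving the quotas back and forth across a large gap in the scores, and this is the source of the $\sqrt n$ in Theorem~\ref{thm:football}.

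Our main result says much more than Theorem~\ref{thm:football}, since it makes no reference to the scores. For $S\subset[n]$, write $S_{\ge t}=S\cap\{t,\dots,n\}$.

\begin{theorem}\label{thm:main}
	Let $n\ge k\ge 0$ and $M=M_{n,k}$, and let $S$ denote the team of a player with quota $k$, who may be either Alice or Bob.
	\begin{enumerate}[(i)]
		\item The player can ensure that $|S_{\ge t}|\ge |M_{\ge t}|-10\sqrt n$ for all $t\in[n]$.
		\item The opponent can ensure that $|S_{\ge t}|\le |M_{\ge t}|+10\sqrt n$ for all $t\in[n]$.
	\end{enumerate}
	The error term $10\sqrt n$ cannot be replaced by $o(\sqrt n)$.
\end{theorem}

Following~\cite{Nar}, for $\cF\subset\binom{[n]}{k}$, we say that a player \emph{wins their $\cF$-game} if, when given the quota $k$, they can force their team to lie in $\cF$. For $k$-sets $S$ and $T$, write $S\succeq T$ if $|S_{\ge t}|\ge|T_{\ge t}|$ for all $t$, and call $\cF$ \emph{increasing} if it is closed upwards in this order. The main theorem of~\cite{Nar} is a parity rule for increasing $\cF$: when $n$ is even, Bob wins his $\cF$-game whenever Alice wins hers, and when $n$ is odd, the reverse holds. The rule does not say whether either of them wins. Theorem~\ref{thm:main} answers this for every increasing family whose boundary does not pass close to one particular set. Say that $k$-sets $S$ and $T$ are \emph{within $d$ swaps} if $|S\setminus T|\le d$.

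\begin{corollary}\label{cor:increasing}
	Let $\cF\subset\binom{[n]}{k}$ be increasing. If $\cF$ contains every $k$-set within $10\sqrt n$ swaps of $M_{n,k}$, then both players win their $\cF$-games. If it contains no such set, then neither does. The winning strategies do not depend on $\cF$.
\end{corollary}

The parity rule can fail when $\cF$ is not increasing. Narayanan~\cite{Nar} asked what can be said about general families, and in particular whether graph properties obey a parity rule or some other robust outcome principle. We give two such principles, neither of which requires any symmetry. The first shows that the rule never fails by more than one swap, and that the quotas are the only obstruction to an exact rule.

\begin{theorem}\label{thm:steal}
	The following hold for every $n\ge1$.
	\begin{enumerate}[(i)]
		\item Let $\cF\subset\binom{[n]}{k}$ be arbitrary. If one player wins their $\cF$-game, then the other, when given the quota $k$, can force a team within one swap of a member of $\cF$.
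		\item Let $\cF\subset 2^{[n]}$ be arbitrary, and suppose that the game is played without quotas until every element has been assigned. If the picker of the last turn can force their team to lie in $\cF$, then so can the chooser of the last turn.
	\end{enumerate}
\end{theorem}

Dey~\cite{Dey} showed that the last chooser cannot lose the game without quotas in which the larger average score wins; part~(ii) extends this to every way of comparing the two teams. Part~(i) implies that in the original game of football, Alice can hold Bob's lead to at most $x_n-x_1$. This is tight, as the board $\{0,\dots,0,1\}$ shows.

The second principle says that games with equal quotas follow the probabilistic intuition. Let $\chi_S\in\{-1,1\}^n$ be the vector that equals $1$ exactly on $S$, and let $e_1,\dots,e_n$ be the standard basis of $\R^n$.

\begin{theorem}\label{thm:balanced}
	Suppose that both quotas are $n/2$. Let $\|\cdot\|$ be a seminorm on $\R^n$ with $\|e_x\|\le1$ for all $x$, and let $\eta$ be uniform on $\{-1,1\}^n$. Then either player can force a team $S$ with
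	\[
		\|\chi_S\|\le 2\,\E\|\eta\|+6\sqrt n.
	\]
	In particular, if the board is the edge set of $K_N$, then either player can ensure that, in both teams, every vertex set $U$ spans $\frac12\binom{|U|}{2}\pm2N^{3/2}$ edges.
\end{theorem}

The order $N^{3/2}$ cannot be improved for any graph~\cite{ErdSpe}. It follows that a graph property which holds for all large quasirandom graphs of density $1/2$, in the sense of~\cite{CGW}, can be forced by either player, and that one which fails for all of them can be prevented by either player.

Potential functions have been used in positional games since the work of Erd\H os and Selfridge~\cite{ErdSel}; see~\cite{AKSS} for discrepancy games. The picker--chooser games of Beck~\cite{Beck}, for which Nenadov~\cite{Nen} recently proved a general form of the probabilistic intuition, have fixed roles and no quotas, and we know of no earlier estimate for the alternating game with unequal quotas. Our potential borrows two ideas from elsewhere. Representing the unplayed elements by noise is the random playout method of Rakhlin, Shamir and Sridharan~\cite{RSS}. Optimising over a fictitious position under a quadratic penalty is a standard device for Hamilton--Jacobi equations, where it also leads to square-root error bounds~\cite{CraLio}. The proof of Theorem~\ref{thm:steal} adapts the strategy-stealing argument which shows that moving last is a handicap in Avoider--Enforcer games; see~\cite{GGP}.

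We set up our potential in Section~\ref{s:forecasts} and use it to prove the upper bounds in Theorems~\ref{thm:football} and~\ref{thm:main} in Section~\ref{s:proof}. The matching lower bound is in Section~\ref{s:sharp}, and Theorems~\ref{thm:steal} and~\ref{thm:balanced} are proved in Section~\ref{s:general}. Section~\ref{s:open} lists some questions that remain.

\section{Forecasts}\label{s:forecasts}
Fix $n$ and $k$. We look at the game from the side of the player with quota $k$, whom we call \emph{the player} and refer to as she, whether or not she picks first. The other is \emph{the opponent}.

\subsection*{Positions}
In any position, we write $R$ for the set of unassigned elements and $r=|R|$. The vector $a\in\R^n$ is $1$ on the player's elements, $-1$ on the opponent's, and $0$ on $R$. If the player has $p$ places left to fill and the opponent has $q$, we set
\[
	v=\frac{p-q}{2}\qquad\text{and}\qquad \mu=\min\{p,q\},
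\]
so that $r=2|v|+2\mu$. A turn has \emph{sign} $\eps=1$ if the element goes to the player and $\eps=-1$ otherwise; it changes $v$ to $v-\eps/2$.

\subsection*{Forecasts}
Let $R=\{y_1<\dots<y_r\}$. For a real number $i$ with $|i|\le r$, define vectors $\ell^i,h^i\in\R^n$, both zero outside $R$, by
\[
	\ell^i(y_m)=h^i(y_{r+1-m})=\sgn(i)\min\bigl\{1,(|i|-m+1)_+\bigr\},
\]
where $u_+=\max\{u,0\}$. In words, $\ell^i$ awards the lowest $|i|$ elements of $R$, the last of them perhaps fractionally, to the player if $i>0$ and to the opponent if $i<0$. The vector $h^i$ does the same with the highest elements. We call $\ell^i+h^j$ a \emph{forecast}; a zero entry is a prediction that the element will be shared evenly.

Two properties are immediate. First, $\|\ell^i-\ell^{i'}\|_1=|i-i'|$. Second, if we delete an element $x$ from $R$, then the restriction of $\ell^i$ to what remains is the vector $\ell^{i'}$ for the set $R\setminus\{x\}$, where $i'=i-\ell^i(x)$. The same statements hold for $h$.

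The \emph{fair} forecast is $\ell^v+h^v$. Let $\tau$ be the fair forecast in the initial position. It is $\sgn(k-n/2)$ on the lowest and the highest $|k-n/2|$ elements and $0$ in between, while $\chi_M$ agrees with it on the outside and alternates in between. Hence, for $M=M_{n,k}$ and every $t$,
\begin{equation}\label{eq:standard}
	\Bigl|\sum_{x\ge t}\bigl(\chi_M(x)-\tau(x)\bigr)\Bigr|\le1.
\end{equation}
Note that the opponent's initial fair forecast is $-\tau$.

\subsection*{Noise}
Let $\xi_1,\dots,\xi_n$ be independent copies of a symmetric random variable that is almost surely nonzero, and put $b=\E|\xi_1|<\infty$. Given a concave Lipschitz function $\phi\colon\R^n\to\R$, write $\xi_R=\sum_{x\in R}\xi_xe_x$ and
\[
	\phi_R(z)=\E\,\phi(z+\xi_R).
\]
By Jensen's inequality, $\phi_R\le\phi$. We define the \emph{weight} of $x\in R$ at $z$ to be
\[
	w(x)=\frac1b\,\E\bigl[\phi(z+\xi_R)\sgn\xi_x\bigr].
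\]
The next lemma says that removing the noise from two elements pays for all the nonlinear effects of assigning them.

\begin{lemma}\label{lem:tilt}
	If $x,y\in R$ are distinct and $|\delta|+|\delta'|\le b$, then
	\[
		\phi_{R\setminus\{x,y\}}(z+\delta e_x+\delta'e_y)\ge\phi_R(z)+\delta w(x)+\delta'w(y).
	\]
\end{lemma}

\begin{proof}
	The right-hand side equals $\E[Z\,\phi(z+\xi_R)]$, where
	\[
		Z=1+(\delta\sgn\xi_x+\delta'\sgn\xi_y)/b.
	\]
	We have $Z\ge0$ and $\E Z=1$, so $Z$ is the density of a probability measure. Under this measure, $\xi_x$ has mean $\delta$ and $\xi_y$ has mean $\delta'$, while the other coordinates keep their law and remain independent of these two. Now apply Jensen's inequality in $(\xi_x,\xi_y)$.
\end{proof}

\subsection*{Surplus}
For the rest of this section and the next, the noise has the Laplace density $e^{-|u|/3}/6$, so that $b=3$ and $\E\xi_x^2=18$, and $\phi$ is the \emph{surplus}
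\[
	\phi(z)=\min_{1\le t\le n+1}\ \sum_{x\ge t}\bigl(z(x)-\tau(x)\bigr).
\]
This function is concave, and it is $1$-Lipschitz with respect to $\|\cdot\|_1$.

\begin{lemma}\label{lem:weights}
	For every $z$ and every $x\in R$, the partial derivative $\partial_x\phi_R(z)$ exists and equals $w(x)$. Furthermore, $w$ is nondecreasing on $R$.
\end{lemma}

\begin{proof}
	Let $A$ and $B$ be the minima of the sums defining $\phi(z+\xi_R)$ over $t\le x$ and over $t>x$, respectively. Then $\phi(z+\xi_R+ue_x)=\min\{A+u,B\}$. Since $\xi_x$ is a summand of $A$ and does not appear in $B$, we have $A\ne B$ almost surely. By dominated convergence, $\partial_x\phi_R(z)$ exists and equals $\mathbb P(A<B)$. This is the probability that every minimising $t$ is at most $x$, so it is nondecreasing in $x$. Finally, integration by parts against the Laplace density gives $\E g'(\xi_x)=\E[g(\xi_x)\sgn\xi_x]/3$ for every Lipschitz function $g$, whence $\partial_x\phi_R(z)=w(x)$.
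\end{proof}

We shall prove our main result in the following form.

\begin{theorem}\label{thm:surplus}
	The player can force a team $S$ with $\phi(\chi_S)\ge-16\sqrt n-15$.
\end{theorem}

\section{Proof of the main result}\label{s:proof}
The player keeps an optimistic forecast: she may depart from the fair one, but pays a penalty for doing so. The slope of the penalty gives her a price, against which she compares the weights of the elements.

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
	We may assume that $0<k<n$. Put $\sigma=\sqrt n$. In any position, define
	\[
		G(i,j)=\phi_R(a+\ell^i+h^j)-\frac{(i-v)^2+(j-v)^2}{2\sigma},
	\]
	and let the \emph{potential} $\Psi$ be the maximum of $G(i,j)$ over all real $i,j$ with $|i|,|j|\le r/2$. The first term of $G$ is $1$-Lipschitz in each of $i$ and $j$, so every maximiser satisfies
	\begin{equation}\label{eq:close}
		|i-v|\le\sigma\qquad\text{and}\qquad|j-v|\le\sigma;
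	\end{equation}
	otherwise, moving the offending variable slightly towards $v$ would increase $G$.

	\medskip\noindent\textbf{The start.}
	If the opponent picks first, the player responds arbitrarily. Consider the position in which she is about to pick for the first time (or in which the game has already ended). If $R$ has $r_0$ elements below $t$ and $r_1$ other elements, then
	\[
		\sum_{x\ge t}(\ell^v+h^v)(x)=\sgn(v)\bigl(\min\{|v|,r_1\}+(|v|-r_0)_+\bigr).
	\]
	This expression is $2$-Lipschitz in $v$ and $1$-Lipschitz in each of $r_0$ and $r_1$. At most one turn has been played, so each sum $\sum_{x\ge t}(a+\ell^v+h^v-\tau)(x)$ is at least $-3$. By Doob's $L^2$ maximal inequality,
	\begin{equation}\label{eq:start}
		\Psi\ge G(v,v)\ge-3-\E\max_t\Bigl|\sum_{x\ge t}\xi_R(x)\Bigr|\ge-3-2\sqrt{18n}\ge-3-8.5\,\sigma.
	\end{equation}

	\medskip\noindent\textbf{The prices.}
	From here, play proceeds in \emph{rounds}, each consisting of a pick by the player followed by a pick by the opponent. Suppose that $\mu\ge\sigma+3$ at the start of a round, so that both turns of the round will be played. Fix a maximiser $(i,j)$, write $\ell=\ell^i$ and $h=h^j$, and let $w$ denote the weights at $z=a+\ell+h$.

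	By~\eqref{eq:close} and the identity $|v|=r/2-\mu$, we have $|i|,|j|\le r/2-3$. Hence the maximiser is interior, and $R$ is partitioned into the support of $\ell$, a nonempty middle set $W$, and the support of $h$. Define
	\[
		\alpha=\frac{i-v}{\sigma},\qquad\beta=\frac{j-v}{\sigma},\qquad\theta=\frac{\alpha+\beta}{2}.
	\]

	\begin{claim}\label{cl:prices}
		We have $w\le\alpha$ on the support of $\ell$, $\alpha\le w\le\beta$ on $W$, and $w\ge\beta$ on the support of $h$.
	\end{claim}

	\begin{proof}
		Let the support of $\ell$ be $\{y_1,\dots,y_m\}$. A small change in $i$, in a given direction, changes a single coordinate of $\ell^i$, by the same amount and in the same direction. This coordinate is $y_m$ or $y_{m+1}$, and it is $y_1$ if $m=0$. By Lemma~\ref{lem:weights}, each one-sided derivative of $G$ in $i$ is therefore $w(y_m)-\alpha$ or $w(y_{m+1})-\alpha$. At a maximum, one of the two one-sided derivatives is nonpositive and the other is nonnegative. As $w$ is nondecreasing, it follows that $w(y_m)\le\alpha\le w(y_{m+1})$ if $m\ge1$, and that $\alpha=w(y_1)$ if $m=0$. Thus $w\le\alpha$ on the support of $\ell$ and $w\ge\alpha$ on the rest of $R$. The same argument for $j$ shows that $w\ge\beta$ on the support of $h$ and $w\le\beta$ on the rest of $R$.
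	\end{proof}

	\noindent\textbf{The strategy.}
	The player offers an element $y\in W$ that minimises $|w(y)-\theta|$. When the opponent then offers an element $x$, she takes it if $w(x)\ge\theta$, and gives it to him otherwise. She does not update $w$ or $\theta$ between the two turns.

	\begin{claim}\label{cl:round}
		The round decreases $\Psi$ by at most $5/(2\sigma)$.
	\end{claim}

	\begin{proof}
		Let $\eps'$ and $\eps$ be the signs of the turns on which $y$ and $x$ are assigned. In the new position, the board is $R'=R\setminus\{x,y\}$ and $v$ has become $v'=v-(\eps+\eps')/2$. We bound the new potential $\Psi'$ from below by using the restriction of the old forecast to $R'$. Its parameters are $i'=i-\ell(x)$ and $j'=j-h(x)$, and they are admissible since $|i'|,|j'|\le r/2-3$.

		The vector $z$ is replaced by $z+\eps'e_y+(\eps-\ell(x)-h(x))e_x$. The two coefficients here have absolute values $1$ and at most $2$, so by Lemma~\ref{lem:tilt}, the first term of $G$ increases by at least
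		\[
			\eps'w(y)+\bigl(\eps-\ell(x)-h(x)\bigr)w(x).
		\]
		The quantities $i-v$ and $j-v$ increase by
		\[
			\Delta_1=\frac{\eps+\eps'}{2}-\ell(x)\qquad\text{and}\qquad\Delta_2=\frac{\eps+\eps'}{2}-h(x).
		\]
		At most one of $\ell(x)$ and $h(x)$ is nonzero, so $\Delta_1^2+\Delta_2^2\le5$, and the penalty increases by at most $\alpha\Delta_1+\beta\Delta_2+5/(2\sigma)$. Altogether,
		\[
			\Psi'-\Psi\ge\eps'\bigl(w(y)-\theta\bigr)+\Gamma-\frac{5}{2\sigma},
		\]
		where, by the player's choice of $\eps$,
		\[
			\Gamma=|w(x)-\theta|+\ell(x)\bigl(\alpha-w(x)\bigr)+h(x)\bigl(\beta-w(x)\bigr).
		\]

		It remains to check that $\Gamma\ge|w(y)-\theta|$. If $x\in W$, this follows from the choice of $y$. If $x$ is in the support of $\ell$, then $w(x)\le\alpha\le\theta$ by Claim~\ref{cl:prices}, so
		\[
			\Gamma\ge\bigl(\theta-w(x)\bigr)-\bigl(\alpha-w(x)\bigr)=\frac{\beta-\alpha}{2}\ge|w(y)-\theta|,
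		\]
		the last step using $\alpha\le w(y)\le\beta$. The case where $x$ is in the support of $h$ is symmetric.
	\end{proof}

	\noindent\textbf{The finish.}
	The player follows this strategy until a round is due to start with $\mu<\sigma+3$, and plays arbitrarily from then on. She has played at most $n/2$ rounds, so by~\eqref{eq:start} and Claim~\ref{cl:round}, the potential at this point is at least $-3-9.75\,\sigma$.

	Let $(i,j)$ be a maximiser in this position, and let $S$ be her eventual team. Let $u$ be the vector, zero outside $R$, that equals $1$ throughout $R$ if $p\ge q$ and $-1$ throughout $R$ otherwise. Exactly $\mu$ elements of $R$ go to the side with fewer places left, so $\|\chi_S-a-u\|_1=2\mu$. We also have $\|u-\ell^v-h^v\|_1=r-2|v|=2\mu$. Together with~\eqref{eq:close}, this gives
	\[
		\|\chi_S-(a+\ell^i+h^j)\|_1\le4\mu+2\sigma\le6\sigma+12.
	\]
	Since $\phi(a+\ell^i+h^j)\ge\phi_R(a+\ell^i+h^j)\ge\Psi$, we conclude that
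	\[
		\phi(\chi_S)\ge\Psi-6\sigma-12\ge-16\sigma-15.\qedhere
	\]
\end{proof}

We now deduce the upper bounds stated in the introduction.

\begin{proof}[Proof of parts (i) and (ii) of Theorem~\ref{thm:main}]
	We have
	\[
		2\bigl(|S_{\ge t}|-|M_{\ge t}|\bigr)=\sum_{x\ge t}\bigl(\chi_S(x)-\chi_M(x)\bigr).
	\]
	By Theorem~\ref{thm:surplus} and~\eqref{eq:standard}, the player can ensure that $|S_{\ge t}|\ge|M_{\ge t}|-8\sqrt n-8$ for all $t$. This gives~(i) when $n\ge16$, and~(i) is trivial for smaller $n$. For~(ii), apply Theorem~\ref{thm:surplus} to the opponent, for whom $\chi_S$ and $\tau$ are replaced by $-\chi_S$ and $-\tau$.
\end{proof}

The first assertion of Theorem~\ref{thm:football} follows at once from the identity
\begin{equation}\label{eq:abel}
	\sum_{t\in S}x_t=kx_1+\sum_{t=2}^n(x_t-x_{t-1})\,|S_{\ge t}|.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:increasing}]
	Let $d=\lfloor10\sqrt n\rfloor$, and suppose that $|S_{\ge t}|\ge|M_{\ge t}|-d$ for all $t$. We claim that $S\succeq M'$ for some $M'$ within $d$ swaps of $M$. If $d\ge k$, take $M'=S$. Otherwise, form $M'$ by deleting the $d$ largest elements of $M$ and then adding the $d$ smallest elements of $[n]$ that are absent. If no added element is at least $t$, then $|M'_{\ge t}|=(|M_{\ge t}|-d)_+\le|S_{\ge t}|$. If some added element is at least $t$, then $M'$ contains all of $[t-1]$, and so $|M'_{\ge t}|=k-t+1\le|S_{\ge t}|$. This proves the claim, and the first assertion now follows from Theorem~\ref{thm:main}(i). Reversing the order of the board in this argument, Theorem~\ref{thm:main}(ii) lets the opponent force $S\preceq M'$ for some $M'$ within $d$ swaps of $M$, which gives the second assertion.
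\end{proof}

When the scores are known, the proof of Theorem~\ref{thm:surplus} can be run with the linear function $\phi(z)=\sum_tx_t(z(t)-\tau(t))$ instead. The noise then has no effect, $w(t)=x_t$, and $G$ is the sum of a piecewise quadratic function of $i$ and one of $j$. The guarantee in Theorem~\ref{thm:football} can therefore be achieved with polynomially many arithmetic operations.

\section{The error term}\label{s:sharp}
In this section, we prove the second assertion of Theorem~\ref{thm:football}. By~\eqref{eq:abel}, this also shows that the error term in Theorem~\ref{thm:main} has the right order.

It is convenient to measure payoffs as differences. For a position in football, let $V$ be the largest amount by which the player can force her share of the remaining scores to exceed the opponent's, and let
\[
	\Phi=\sum_{t\in R}(\ell^v+h^v)(t)\,x_t
\]
be the amount predicted by the fair forecast. Let $E(n)$ be the supremum of $|V-\Phi|$ over all positions with at most $n$ remaining elements, scores in $[0,1]$, and either side to pick. Every position is the start of a game of football, and in that game, by~\eqref{eq:standard} and~\eqref{eq:abel}, the player's value differs from the score of the standard team by at least $(|V-\Phi|-1)/2$. Since $E$ is nondecreasing, it suffices to prove the following.

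\begin{theorem}\label{thm:sharp}
	For every even $L\ge2$, we have $E(16L^2+L)\ge(L-1)/192$.
\end{theorem}

\begin{proof}
	We describe an opening in which the player gains order $L$ against the fair forecast. Either she keeps much of this gain, or the forecast is inaccurate in the position that she reaches.

	\medskip\noindent\textbf{The board.}
	Let $\delta=1/(48L)$. The board has $L^2$ elements of score $0$, $3L^2$ elements of score $1$, and $L$ \emph{middle} elements of score $5/8+m\delta$ for each integer $m$ with $|m|\le6L$. The middle scores lie in $[1/2,3/4]$, and there are $n=16L^2+L$ elements in all. The player's quota is $n/2+L^2$, so initially $v=L^2$ and $\Phi=L^2$.

	Let $s$ denote the sum of the signs of the turns played so far. The \emph{opening} lasts until $|s|=L$ or until $L^2$ turns have been played, whichever comes first. Both quotas exceed $L^2$, so the game does not end during the opening.

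	At the end of the opening, we have $v=L^2-s/2\in(0,2L^2]$. At least $2L^2$ elements of score $1$ remain, at most $L^2$ elements of score $0$ remain, and every nonzero score is at least $1/2$. Hence the prediction $\Phi'$ in this position satisfies
	\[
		\Phi'\ge v+\tfrac12(v-L^2)_+=\Phi-\frac{5s}{8}+\frac{|s|}{8}.
	\]
	Give an element of score $x$ the \emph{label} $(x-5/8)/\delta$, and define the \emph{yield} of a turn to be its sign times the label of the element assigned. Let $Y$ be the total yield of the opening, and let $D$ be the player's lead in score at its end. Then $D=\delta Y+5s/8$, so
	\begin{equation}\label{eq:gain}
		D+\Phi'-\Phi\ge\delta Y+\frac{|s|}{8}.
	\end{equation}

	\noindent\textbf{The opening.}
	The player keeps a stack of $|s|$ integers, and plays as follows.
	\begin{enumerate}[(a)]
		\item Suppose that $s=0$. As picker, she offers a middle element whose label is least in absolute value, and pushes the yield of the turn onto the stack. As chooser, she takes the element if and only if its label is nonnegative, and pushes $0$.
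		\item Suppose that $s>0$, and let $u$ be the top entry. As picker, she offers a middle element whose label $u'$ is as large as possible subject to $u'<u$. As chooser, she sets $u'=u-1$, and takes the element if and only if its label is at least $u'$. In both cases, she pushes $u'$ if she receives the element, and pops $u$ if the opponent does.
		\item If $s<0$, she follows~(b) with all labels negated and the two recipients interchanged.
	\end{enumerate}

	Call a middle label \emph{exhausted} if all $L$ of its elements have been assigned; at most $L$ labels are exhausted during the opening. The bottom entry of the stack therefore lies in $[-L,L]$. The entries decrease from bottom to top, and every integer skipped between two of them is an exhausted label (after negation, if $s<0$). As the stack has at most $L$ entries, they are all at least $-3L$. In particular, the offers required in~(b) and~(c) are always available.

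	A turn that pushes an entry $u$ yields at least $u$, and a turn that pops $u$ yields at least $1-u$. If the opening lasts for $T$ turns, then pairing each pop with the corresponding push gives
	\[
		Y\ge\frac{T-|s|}{2}-3L|s|.
	\]
	By~\eqref{eq:gain}, and since $|s|=L$ or $T=L^2$, we obtain
	\[
		D+\Phi'-\Phi\ge\frac{T-|s|}{96L}+\frac{|s|}{16}\ge\frac{L-1}{96}.
	\]

	\noindent\textbf{The rest of the game.}
	By the definition of $E(n)$, the player can add at least $\Phi'-E(n)$ to her lead after the opening. Thus, in the initial position,
	\[
		E(n)\ge V-\Phi\ge\frac{L-1}{96}-E(n),
	\]
	as required.
\end{proof}

\section{Arbitrary winning families}\label{s:general}
We now drop the assumption that the board is ordered.

\begin{proof}[Proof of Theorem~\ref{thm:steal}]
	Suppose that $\Sigma$ is a strategy with which one side, as first picker or as first chooser, can force a team in $\cF$. Our player has the other role. She runs an imaginary game alongside the real one, and in it she takes the role for which $\Sigma$ was designed and follows $\Sigma$. We may assume in~(i) that $0<k<n$.

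	She begins by playing the first turn of the imaginary game, making the opponent's decision arbitrarily. She then maintains the following invariant: the same side is to pick in both games, and the imaginary position is the real one with one additional element $u$ assigned. While the imaginary game continues, so does the real one, and she plays each real turn as follows.
	\begin{itemize}
		\item As picker, she makes the offer prescribed by $\Sigma$, and copies the opponent's decision into the imaginary game.
		\item If the opponent offers $x\ne u$, she copies this offer into the imaginary game, and makes the decision prescribed by $\Sigma$ in both games.
		\item If the opponent offers $u$, she assigns it as it was assigned in the imaginary game. She then plays one imaginary turn, in which the opponent offers an arbitrary element and she responds according to $\Sigma$. This element becomes the new $u$.
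	\end{itemize}
	The invariant is preserved in each case. Consider the moment at which the imaginary game ends, and let $S\in\cF$ be her imaginary team.

	In~(ii), only $u$ is unassigned in the real game. If she is the chooser of the last turn, she assigns $u$ as before, and her real team is $S$.

	In~(i), one side has just filled its quota in the imaginary game. If $u$ does not belong to that side, then the real game has also ended, with the same teams. If it does, then in the real game that side holds all of its imaginary team except $u$, and has one place left. However this place is filled, the player's real team is within one swap of $S$.
\end{proof}

For equal quotas, the argument of Section~\ref{s:proof} needs no forecast, and so it needs no monotonicity either.

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
	Take $\phi=-\|\cdot\|$, which is concave and $1$-Lipschitz with respect to $\|\cdot\|_1$, and take the noise to be $\xi=2\eta$, so that $b=2$. With $\sigma=\sqrt n$, define
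	\[
		\Psi=\phi_R(a)-v^2/\sigma.
	\]
	If the opponent picks first, the player responds arbitrarily. After this turn, if there is one, we have $\|a\|\le1$ and $|v|\le1/2$. As $\E\|\xi_R\|\le\E\|\xi\|$ by Jensen's inequality, it follows that $\Psi\ge-2\,\E\|\eta\|-2$.

	At the start of a round with $\mu\ge2$, let $w$ denote the weights at $a$, and let $\theta=-v/\sigma$. The player offers an element $y\in R$ minimising $|w(y)-\theta|$, and takes the opponent's offer $x$ if and only if $w(x)\ge\theta$. Let $\eps'$ and $\eps$ be the signs of these two turns. Then $v^2$ increases by at most $1-(\eps+\eps')v$, so by Lemma~\ref{lem:tilt}, the potential increases by at least
	\[
		\eps'\bigl(w(y)-\theta\bigr)+|w(x)-\theta|-1/\sigma\ge-1/\sigma.
	\]

	When a round is due to start with $\mu\le1$, we therefore have $\Psi\ge-2\,\E\|\eta\|-2-\sigma/2$, and $r\le2|v|+2$. However the game ends from there,
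	\[
		\|\chi_S\|\le\|a\|+r\le-\Psi-\frac{v^2}{\sigma}+2|v|+2\le-\Psi+\sigma+2\le2\,\E\|\eta\|+6\sigma.
	\]

	For the last assertion, we have $n=\binom N2$, and we may assume that $N\ge4$. Let $\|z\|$ be the maximum, over all vertex sets $U$, of the absolute value of the sum of $z$ over the edges inside $U$. Then $\|\eta\|$ is the maximum of $2^{N+1}$ sums, each of at most $n$ independent signs, so the usual exponential moment bound gives
	\[
		\E\|\eta\|\le\sqrt{2n(N+1)\log2}\le0.9\,N^{3/2}.
	\]
	In either team, the number of edges inside any set $U$ differs from $\frac12\binom{|U|}{2}$ by at most $\|\chi_S\|/2\le0.9\,N^{3/2}+3\sqrt n\le2N^{3/2}$.
\end{proof}

\section{Conclusion}\label{s:open}
Our results locate the outcome of these games up to an error, and several exact questions remain. We do not know whether the value of football can be computed in polynomial time. We do not even know whether Bob can efficiently find the non-losing strategy promised by~\cite{Nar}; our efficient strategy may leave him behind by $O(\sqrt n)$ times the range of the scores. For very unequal quotas, it would be good to know whether $\sqrt n$ in Theorem~\ref{thm:main} can be replaced by $\sqrt{\min\{k,n-k\}}$.

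Theorem~\ref{thm:steal} gives an exact parity rule for all graph properties when there are no quotas. When the number of edges in each team is prescribed, the examples in~\cite{Nar} show that the single swap is needed for general families, and we have not decided whether it is needed for graph properties.

Finally, the probabilistic intuition of Theorem~\ref{thm:balanced} is special to equal quotas. By Theorem~\ref{thm:main}(ii), the smaller team can be kept almost entirely out of any prescribed set of at most $n/2-k$ elements, so it cannot be made quasirandom when $k/n$ is bounded away from $0$ and $1/2$. Which graphs of a given density $\rho\in(0,1/2)$ can a captain force, up to a small error in the cut norm?

\begin{thebibliography}{99}

\bibitem{AKSS}
N.~Alon, M.~Krivelevich, J.~Spencer and T.~Szab\'o, \emph{Discrepancy games}, Electron. J. Combin. \textbf{12} (2005), R51.

\bibitem{Beck}
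J.~Beck, \emph{Positional games and the second moment method}, Combinatorica \textbf{22} (2002), 169--216.

\bibitem{CGW}
F.~R.~K. Chung, R.~L. Graham and R.~M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

\bibitem{CraLio}
M.~G. Crandall and P.-L. Lions, \emph{Two approximations of solutions of Hamilton--Jacobi equations}, Math. Comp. \textbf{43} (1984), 1--19.

\bibitem{Dey}
H.~K. Dey, \emph{How to pick your team with no size restriction}, arXiv:2606.30076.

\bibitem{ErdSel}
P.~Erd\H os and J.~L. Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser. A \textbf{14} (1973), 298--301.

\bibitem{ErdSpe}
P.~Erd\H os and J.~Spencer, \emph{Imbalances in $k$-colorations}, Networks \textbf{1} (1972), 379--385.

\bibitem{GGP}
F.~Galliot, V.~Gledel and A.~Parreau, \emph{The Avoider-Enforcer game on hypergraphs of rank 3}, arXiv:2503.21672.

\bibitem{Nar}
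B.~Narayanan, \emph{How to pick your football team}, arXiv:2605.04034.

\bibitem{Nen}
R.~Nenadov, \emph{Probabilistic and game thresholds}, arXiv:2610.30730.

\bibitem{RSS}
A.~Rakhlin, O.~Shamir and K.~Sridharan, \emph{Relax and localize: from value to algorithms}, arXiv:1204.0870.

\end{thebibliography}

\end{document}
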